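\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\qed}{\hfill$\square$\par\vskip 3mm}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}

\begin{document}
\begin{center}
{\Large\bf Quantum integrable polygons and dissimilar vicious walkers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\noindent{\bf Abstract.}
We determine all geodesic polygons of constant curvature whose Dirichlet eigenspaces are preserved by a differential operator that is not a polynomial in the Laplacian. In the plane these are the Coxeter polygons, and in the hyperbolic plane there are none. On the sphere, besides the Coxeter triangles and the polygons with a polar symmetry, there are exactly four families. They have diffractive angles $3\pi/2$, $3\pi/4$, $2\pi/3$ and $2\pi/5$, and each has an explicit symmetry of order four or six which, with the Laplacian, generates all the others. We also solve the problem for $N$ ordered Brownian particles with unequal diffusion constants, or equivalently for $N$ hard-core particles with unequal masses. For $N\ge5$ only the Weyl chambers are integrable, as expected by Harshman et al. For $N=4$ there are exactly two further one-parameter families of masses.
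\end{small}

\section{Introduction}

Independent Brownian particles on a line, killed at their first collision, are known as vicious walkers \cite{Fis84}. When the diffusion constants are equal, the allowed configurations form a Weyl chamber, and the reflection argument of Karlin and McGregor \cite{KM59} solves the model. When they differ \cite{FG88}, the chamber is replaced by a more general polyhedral cone, and the model reduces to the Dirichlet eigenvalue problem on the spherical section of that cone. The same problem governs trapped hard-core quantum particles \cite{H17} and lattice walks in an orthant \cite{BPRT20,DS20}. In this paper we ask when it is {\it integrable}, that is, when some differential operator other than a polynomial in the Laplacian preserves every Dirichlet eigenspace. We answer the question for all polygons of constant curvature, and for the cones of $N$ walkers for every $N\ge4$.

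For the classical billiard flow, the corresponding question on polynomial first integrals was settled by Bolotin \cite{Bol92}, Bialy and Mironov \cite{BM17} and Glutsyuk \cite{Glu21}. Every spherical polygon whose sides lie on mirrors of a finite reflection group has such an integral. A wave, however, is diffracted at a corner unless the angle has the form $\pi/n$, and diffraction is usually expected to destroy integrability (see Richens and Berry \cite{RB81} for planar polygons). Thus Harshman et al.\ \cite{H17}, who solved the particle system when its cone is a Weyl chamber, stated their belief that for $N\ge4$ no other choice or ordering of the masses is integrable. On the other hand, Biroli \cite{Bir26} has recently solved the problem of a lamb pursued by three lions by means of a hidden symmetry, although the triangle in that problem has three angles $2\pi/3$. So there are exceptions, and the task is to find all of them.

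We attach to a diffractive angle $j\pi/n$, with $j,n$ coprime, the number
$$
\kappa=\frac{j-1}{n+j-1}.
$$
We show that an integrable spherical polygon must satisfy $\sum\kappa\le2$, where the sum runs over all mirror images of its diffractive vertices and their antipodes. Apart from the polar case, this leaves the vertices of the square, the octahedron, the cube and the icosahedron, with equality in each case. All four possibilities are realized. The inequality comes from counting the zeros of the holomorphic differential associated with a first integral, a device that goes back to Birkhoff and Kolokol'tsov \cite{Kol83}. What we add is a lower bound for its order of vanishing at a corner.

As a consequence, the belief of \cite{H17} is correct in our sense for $N\ge5$ and false for $N=4$. For example, four vicious walkers with variances $1,1,1,2+\sqrt5$ form an integrable system whose cone is not a Weyl chamber.

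\section{Statement of Results}
\subsection{Polygons}

Let $\Sigma$ be the sphere, the plane or the hyperbolic plane, with curvature $K=1,0,-1$. A {\it polygon} is a bounded domain $\Omega\subset\Sigma$ whose boundary is a nonempty finite union of disjoint simple closed curves, each made of finitely many geodesic arcs. It need not be convex. A vertex is {\it diffractive} if its interior angle is not of the form $\pi/n$ with $n$ an integer.

Put $\Lambda=-\Delta$. A {\it symmetry} of $\Omega$ is a linear differential operator with smooth complex coefficients in $\Omega$ that maps every Dirichlet eigenspace of $\Lambda$ into itself. It is {\it trivial} if it is a polynomial in $\Lambda$. We call $\Omega$ {\it integrable} if it has a nontrivial symmetry. The same terms are used for domains in spheres of higher dimension.

On the unit sphere in $\R^3$, let $L=(L_1,L_2,L_3)=-i\,x\times\nabla$, and put
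$$
U=\frac12(L_1L_2+L_2L_1),\qquad
T=\frac16\sum_{\sigma\in S_3}L_{\sigma(1)}L_{\sigma(2)}L_{\sigma(3)},\qquad
Q=L_1^4+L_2^4+L_3^4 .
$$
A spherical polygon is of {\it type} (P) if there is a point $a$ such that every side lies on a great circle through $\pm a$ or on the equator $a^\perp$, and every diffractive vertex is $a$ or $-a$. Four more types are defined by the following table. In suitable coordinates, the sides must lie on the indicated mirrors. Each diffractive vertex, if there are any, must be one of the indicated points and have the indicated angle.
\begin{center}
\begin{tabular}{c|l|l|c|l}
type & mirrors of the & points & angle & operator $H$\\ \hline
(S) & square prism & $\pm e_1,\pm e_2$ & $3\pi/2$ & $U^2-\frac5{36}L_3^2$\\[1mm]
(O) & cube & $\pm e_1,\pm e_2,\pm e_3$ & $3\pi/4$ & $T^2-\frac5{18}Q$\\[1mm]
(C) & cube & its $8$ vertices & $2\pi/3$ & $Q$\\[1mm]
(I) & icosahedron & its $12$ vertices & $2\pi/5$ & $\sum_a(a\cdot L)^6$
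\end{tabular}
\end{center}
The mirrors of the prism are $x_i=0$ and $x_1=\pm x_2$. Those of the cube are $x_i=0$ and $x_i=\pm x_j$. The last sum runs over unit vectors $a$ on the six five-fold axes, one for each axis. The following lemma is proved in Section 4.

\begin{lem}\label{lem:H}
For a polygon of type {\rm(S), (O), (C)} or {\rm(I)}, the operator $H$ in the table is a nontrivial symmetry.
\end{lem}

Our first main result says that there are no other examples.

\begin{thm}\label{thm:poly}
{\rm(i)} No hyperbolic polygon is integrable.

\noindent{\rm(ii)} A Euclidean polygon is integrable if and only if it is a rectangle or a triangle with angles $(\frac\pi3,\frac\pi3,\frac\pi3)$, $(\frac\pi2,\frac\pi4,\frac\pi4)$ or $(\frac\pi2,\frac\pi3,\frac\pi6)$.

\noindent{\rm(iii)} A spherical polygon is integrable if and only if it is of type {\rm(P), (S), (O), (C)} or {\rm(I)}.

\noindent{\rm(iv)} If an integrable spherical polygon has a diffractive vertex and is not of type {\rm(P)}, then its symmetries are exactly the polynomials in $\Lambda$ and $H$.
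\end{thm}

The triangles whose sides lie on the mirrors of the cube or the icosahedron were listed by Schwarz (see \cite[\S6.8]{Cox73}). Reading off that list gives the following.

\begin{cor}
A spherical triangle with angles less than $\pi$ is integrable if and only if it has two right angles, or has no diffractive vertex, or has as its angles $\pi$ times one of the twelve triples
$$
\begin{array}{ll}
{\rm(C)}&(\frac13,\frac13,\frac23),\ (\frac13,\frac12,\frac23),\ (\frac12,\frac23,\frac23),\ (\frac23,\frac23,\frac23),\ (\frac14,\frac14,\frac23),\ (\frac14,\frac12,\frac23),\\[1mm]
{\rm(O)}&(\frac14,\frac13,\frac34),\ (\frac13,\frac12,\frac34),\\[1mm]
{\rm(I)}&(\frac13,\frac13,\frac25),\ (\frac15,\frac25,\frac12),\ (\frac13,\frac25,\frac12),\ (\frac25,\frac25,\frac25).
\end{array}
$$
\end{cor}

\subsection{Dissimilar vicious walkers}

Let $\nu_1,\dots,\nu_\ell$ be a basis of $\R^\ell$ consisting of unit vectors, with $\nu_i\cdot\nu_j=-\cos\alpha_{ij}\le0$ for $i\ne j$. Assume that it cannot be split into two nonempty, mutually orthogonal sets. Put
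\begin{equation}\label{eq:simplex}
\Omega=\{x\in S^{\ell-1}:\ x\cdot\nu_i>0,\ 1\le i\le\ell\}.
\end{equation}
The dihedral angles of this simplex are the $\alpha_{ij}$.

\begin{thm}\label{thm:cone}
Let $\ell\ge4$. The simplex {\rm(\ref{eq:simplex})} is integrable if and only if every $\alpha_{ij}$ has the form $\pi/n$, that is, if and only if it is the section of a Weyl chamber of a finite reflection group.
\end{thm}

Now consider $N$ independent Brownian motions with variances $1/m_1,\dots,1/m_N$ per unit time, killed on leaving $\{x_1<\dots<x_N\}$. Pass to the coordinates $\sqrt{m_i}\,x_i$ and remove the center of mass. The cone then has a section of the form (\ref{eq:simplex}) with $\ell=N-1$. Its angles are $\alpha_{ij}=\pi/2$ for $|i-j|\ge2$ and $\alpha_{i,i+1}=\omega_i\in(0,\pi/2)$, where
\begin{equation}\label{eq:mass}
\cos^2\omega_i=\frac{m_im_{i+2}}{(m_i+m_{i+1})(m_{i+1}+m_{i+2})},\qquad 1\le i\le N-2 .
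\end{equation}
This simplex is also the angular domain for hard-core particles of masses $m_i$ in a harmonic trap \cite{H17}. We call the system integrable if the simplex is.

\begin{cor}\label{cor:walk}
{\rm(i)} For $N\ge5$ the system is integrable if and only if every $\omega_i$ has the form $\pi/n$.

\noindent{\rm(ii)} For $N=4$ it is integrable if and only if $\{\omega_1,\omega_2\}$ is one of
$$
\{\tfrac\pi3,\tfrac\pi3\},\quad\{\tfrac\pi3,\tfrac\pi4\},\quad\{\tfrac\pi3,\tfrac\pi5\},\quad\{\tfrac\pi3,\tfrac{2\pi}5\},\quad\{\tfrac\pi5,\tfrac{2\pi}5\}.
$$
Up to scaling and reversal of the order, each pair is realized by a one-parameter family of masses. The last two cones are not Weyl chambers.
\end{cor}

The masses $(1,1,1,\sqrt5-2)$ give $(\omega_1,\omega_2)=(\pi/3,2\pi/5)$. This is the example in the Introduction.

\subsection{Remarks}

\noindent(i) The quartic operator $Q$ is familiar from the theory of spherical top molecules \cite{Hec61}. The triangle $(\frac23,\frac23,\frac23)$ is the one treated by Biroli \cite{Bir26}, and we claim no priority for the symmetry of type (C). The icosahedral operator appears in \cite{H17} as an integral for the Coxeter triangle $(\frac12,\frac13,\frac15)$. To our knowledge, the necessity of the list, part (iv) of Theorem \ref{thm:poly}, Theorem \ref{thm:cone}, and the integrability of the diffractive polygons of types (S), (O) and (I) are new.

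\vskip 2mm\noindent(ii) The first eigenvalue $\lambda_1$ determines the survival exponent of Brownian motion in the cone \cite{DeB87}. It is simple, so in our four families the ground state satisfies a second equation $Hu=Eu$. At a vertex with angle $j\pi/n$, the operator $H$ couples the angular mode of order $M$ only to those of orders $M$ and $M\pm n$ (see Section 4). The coefficients of the singular modes of $u$ therefore obey a three-term recurrence. We do not obtain $\lambda_1$ in closed form.

\vskip 2mm\noindent(iii) Finiteness of the reflection group does not imply integrability. The complement of an octant (Fichera's corner) is not integrable. Neither are the triangles $(\frac12,\frac23,\frac34)$ and $(\frac23,\frac34,\frac34)$, although all three domains are classically integrable. On the other hand, four identical walkers required to keep any nontrivial partial order give a polygon of type (C). A chain of four octants with two reentrant corners is of type (S).

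\vskip 2mm\noindent(iv) Our negative results concern differential operators. We do not treat simplices with obtuse dihedral angles when $\ell\ge4$.

\section{Proof of Theorems}

Throughout, $G$ is the group generated by the reflections in the sides (or facets) of $\Omega$, and $G^+$ is its orientation-preserving subgroup. We write $\U$ for the complex algebra of differential operators generated by the Killing fields. It has $\Lambda$ as a central element. Put $\mathcal D=\bigcap_k{\rm dom}(\Lambda^k)$, where $\Lambda$ has Dirichlet boundary conditions.

\subsection{Proof of Theorem \ref{thm:poly}}

The first lemma holds both for polygons and for the simplices (\ref{eq:simplex}).

\begin{lem}\label{lem:gen}
A symmetry $D$ belongs to $\U$, commutes with $G$, and maps $\mathcal D$ into $H^1_0(\Omega)$.
\end{lem}
{\it Proof.}
The eigenfunction expansion of a function in $\mathcal D$ converges in all graph norms, and hence in $C^\infty_{\rm loc}(\Omega)$. So a differential operator that annihilates all eigenfunctions is zero. In particular $[D,\Lambda]=0$, and the principal symbol of $D$ is a Killing tensor. On a connected open subset of a space of constant curvature, every Killing tensor is a polynomial in Killing fields \cite{Tho86}. Subtracting the corresponding element of $\U$ and using induction on the order, we get $D\in\U$.

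Let $s$ be the reflection in a side, and let $u$ be an eigenfunction. Near an interior point of the side, $u$ and $Du$ continue analytically to functions that are odd under $s$. Hence $(D-sDs)u=0$ there, and by analyticity in all of $\Omega$. Thus $D=sDs$.

Since $\Omega$ is Lipschitz, Hardy's inequality gives
$$
\int_{{\rm dist}(x,\partial\Omega)<\varepsilon}|v|^2\le C\varepsilon^2\int_\Omega|\nabla v|^2,\qquad v\in H_0^1(\Omega).
$$
Let $u$ have eigenvalue $\lambda$, and take $v=Du$ and $\varepsilon=(2C\lambda)^{-1/2}$. Then at least half of $\|Du\|^2$ comes from points at distance at least $\varepsilon$ from the boundary. Interior elliptic estimates on balls of radius comparable to $\varepsilon$ now give $\|Du\|\le C'\lambda^{d/2}\|u\|$, where $d$ is the order of $D$. Therefore $D$ may be applied term by term to the expansion of a function in $\mathcal D$, and the result converges in all graph norms.
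\qed

Fix $a\in\Sigma$ and a complex coordinate $z$ centered at $a$ in which the metric is $4|dz|^2/(1+K|z|^2)^2$. The complexified Killing fields are spanned by
$$
J=z\partial-\bar z\bar\partial,\qquad A=\partial+K\bar z^2\bar\partial,\qquad B=\bar\partial+Kz^2\partial .
$$
Since $\Delta=(1+K|z|^2)^2\partial\bar\partial$, direct calculation gives
\begin{equation}\label{eq:rel}
\begin{array}{ll}
JA=A(J-1),\qquad& AB=KJ(J+1)-\Lambda,\\[1mm]
JB=B(J+1),& BA=KJ(J-1)-\Lambda .
\end{array}
\end{equation}
Write $X^k=A^k$ for $k\ge0$ and $X^k=B^{-k}$ for $k<0$. By (\ref{eq:rel}), each $D\in\U$ is a finite sum
\begin{equation}\label{eq:nf}
D=\sum_{k\in\Z}X^kp_k(J,\Lambda)
\end{equation}
with polynomials $p_k$.

Let $\lambda>0$, and let $M$ be real but not a negative integer. By Frobenius' method, $\Lambda e=\lambda e$ has a unique solution
$$
e_M=z^MF_M(|z|^2),\qquad F_M\ \mbox{analytic at }0,\quad F_M(0)=1/\Gamma(M+1).
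$$
For $M\notin\Z$ we have
\begin{equation}\label{eq:ladder}
Je_M=Me_M,\qquad Ae_M=e_{M-1},\qquad Be_M=\{KM(M+1)-\lambda\}e_{M+1}.
\end{equation}
Indeed, $Ae_M$ and $Be_M$ are solutions of the same form, with exponents $M-1$ and $M+1$. The first constant is read off from the leading term, and the second follows from (\ref{eq:rel}). These formulas show that the representation (\ref{eq:nf}) is unique, and that it remains unique modulo $\Lambda-\lambda$.

At a vertex with angle $\alpha$ we choose $z$ so that $\Omega$ is locally $\{0<\arg z<\alpha\}$.

\begin{lem}\label{lem:corner}
Let $D\in\U$ commute with $G$. Then $D$ is a symmetry if and only if, at every vertex,
\begin{equation}\label{eq:corner}
p_k(M,\cdot)\equiv0\quad\mbox{whenever}\quad M\in\frac\pi\alpha\Z,\quad M\notin\Z,\quad 0<M<k .
\end{equation}
\end{lem}
{\it Proof.}
Put $o_M={\rm Im}\,e_M=|z|^MF_M(|z|^2)\sin(M\arg z)$. The operator $D$ commutes with $z\mapsto\bar z$. So for $M\notin\Z$, (\ref{eq:ladder}) gives
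\begin{equation}\label{eq:Do}
Do_M=\sum_kc_k\,o_{M-k},\qquad c_k=p_k(M,\lambda)\quad\mbox{for }k\ge0 .
\end{equation}
For nonintegral $M'$, the function $o_{M'}$ is in $H^1$ near the vertex if and only if $M'>0$.

Suppose that $D$ is a symmetry. Take any $\lambda>0$ and a positive nonintegral $M\in(\pi/\alpha)\Z$. Let $\chi$ be a radial cutoff with small support which equals $1$ near the vertex. Each $\Lambda^i(\chi o_M)$ is a radial function times $\sin(M\arg z)$, and equals $\lambda^io_M$ near the vertex. Hence $\chi o_M\in\mathcal D$, and by Lemma \ref{lem:gen} the sum (\ref{eq:Do}) is in $H^1$ near the vertex. Its terms have different orders of growth, so $c_k=0$ for $k>M$. This is (\ref{eq:corner}).

Conversely, assume (\ref{eq:corner}), and let $u$ be an eigenfunction with eigenvalue $\lambda$. Then $\Lambda Du=\lambda Du$. Also $Du$ is smooth up to the open sides and vanishes on them, because it is odd under the reflections. Let $d$ be the order of $D$. Near a vertex, separation of variables expresses $u$ as a finite combination of the $o_M$, with positive $M\in(\pi/\alpha)\Z$, plus a remainder that is $O(|z|^{d+1})$. By odd reflection and interior estimates, the derivatives of the remainder up to order $d+1$ are bounded. The $o_M$ with integral $M$ are analytic at the vertex. For the others, $Do_M$ is in $H^1$ by (\ref{eq:corner}) and (\ref{eq:Do}). Thus $Du\in H^1_0(\Omega)$.
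\qed

Let $D$ be a nontrivial symmetry. For all but finitely many $\lambda>0$, it is not congruent to a constant modulo $\Lambda-\lambda$. Fix such a $\lambda$, and put
$$
m=\max\{|k|+\deg p_k(\cdot,\lambda):\ p_k(\cdot,\lambda)\ne0\}\ge1 .
$$
Let $\gamma_k$ be the coefficient of $J^{m-|k|}$ in $p_k(J,\lambda)$, and define
\begin{equation}\label{eq:f}
f(z)=\sum_{k=0}^m\gamma_kz^{m-k}+\sum_{k=1}^m\gamma_{-k}K^kz^{m+k}.
\end{equation}

These objects do not depend on the center $a$. By (\ref{eq:rel}), $m$ is the least degree of a polynomial in Killing fields that is congruent to $D$. Moreover $f$ is the coefficient of $\partial^m$ in any such polynomial, because the coefficients of $\partial$ in $A,J,B$ are $1,z,Kz^2$, and $\Lambda$ has no $\partial^2$ term. Hence $f(z)\partial^m$ is a well-defined holomorphic section of the $m$-th power of the tangent bundle, and it is invariant under $G^+$.

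If the real axis is a mirror of $G$, then $p_{-k}(J,\lambda)=p_k(-J,\lambda)$, so that
\begin{equation}\label{eq:sym}
|\gamma_{-k}|=|\gamma_k| .
\end{equation}
It follows that $f\not\equiv0$, also when $K=0$. For $K=\pm1$ the section extends to the Riemann sphere, where it has exactly $2m$ zeros counted with multiplicity.

Put $\kappa(\alpha)=(j-1)/(n+j-1)$ if $\alpha=j\pi/n$ in lowest terms, and $\kappa(\alpha)=1$ if $\alpha/\pi$ is irrational. Thus $\kappa>0$ exactly at the diffractive vertices.

\begin{lem}\label{lem:zero}
Let $a$ be a vertex with angle $\alpha$. Then $f\partial^m$ vanishes to order at least $\kappa(\alpha)m$ at every point of the orbit $Ga$. When $K=1$, the same holds at the antipodes of these points.
\end{lem}
{\it Proof.}
The group $G$ contains the rotation by $2\alpha$ about $a$. If $\alpha/\pi$ is irrational, then $p_k=0$ for all $k\neq0$. If $\alpha=j\pi/n$, then $p_k=0$ unless $n$ divides $k$.

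In the rational case let $k=nl>0$. Condition (\ref{eq:corner}) prescribes the roots $M=in/j$ of $p_k$, where $0<i<lj$ and $j\nmid i$. There are $l(j-1)$ of them. If $\gamma_k\ne0$, then $p_k(\cdot,\lambda)$ has degree $m-k$. Therefore $m-k\ge k(j-1)/n$, which means $k\le(1-\kappa)m$.

Together with (\ref{eq:sym}), this shows in both cases that
$$
\gamma_k=0\quad\mbox{for}\quad|k|>(1-\kappa(\alpha))m .
$$
This property is symmetric in $\pm k$, and $D$ commutes with $G$. So it holds at every point of $Ga$. By (\ref{eq:f}) it gives the stated order of vanishing at $z=0$, and for $K=1$ also at $z=\infty$.
\qed

\noindent{\it Proof of Theorem \ref{thm:poly}.}
Let $D$ be a nontrivial symmetry. For $K=\pm1$, let $Z$ be the union of the $G$-orbits of the zeros of $f\partial^m$ in the Riemann sphere. It is nonempty, and it is finite because $G^+$ has index two.

\vskip 2mm\noindent(i) Let $K=-1$. Suppose first that $Z$ has a point off the unit circle, or at least three points on it. Then $G$ has a finite orbit in $\Sigma$, and hence a fixed point, so all mirrors are concurrent. Otherwise $Z$ consists of one or two ideal points. Then either all mirrors end at one ideal point, or each is equal or perpendicular to one fixed line. In none of these cases does a finite union of mirrors contain a simple closed curve. This is a contradiction.

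\vskip 2mm\noindent(ii) Let $K=0$. The sides are not concurrent, so $G$ has no fixed point and all its orbits are infinite. Since $f$ is a nonzero polynomial, Lemma \ref{lem:zero} excludes diffractive vertices. The polygons in the statement are the only ones with all angles of the form $\pi/n$.

Conversely, place a side of one of these polygons on the real axis. The operator $\partial^q+\bar\partial^q$ commutes with $G$, where $q=2$ for a rectangle, $q=4$ for the right isosceles triangle, and $q=6$ for the other two triangles. It is a symmetry by Lemma \ref{lem:corner}.

\vskip 2mm\noindent(iii) For type (P), the operator $(a\cdot L)^2$ is a symmetry by Lemma \ref{lem:corner}. The other types are covered by Lemma \ref{lem:H}.

For necessity, let $V$ be the set of all points $\pm ga$, where $g\in G$ and $a$ is a diffractive vertex. Assign to each point of $V$ the largest $\kappa$ among the vertices from which it arises. Counting zeros, we obtain from Lemma \ref{lem:zero}
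\begin{equation}\label{eq:count}
\sum_{x\in V}\kappa(x)\le2 .
\end{equation}

Suppose that $G$ is infinite. Then the finite invariant set $Z$ is contained in a pair $\{\pm a\}$. Every mirror passes through $\pm a$ or is the equator, and $V\subset Z$. So $\Omega$ is of type (P).

Suppose that $G$ is finite and reducible. Again every mirror is a meridian circle or the equator for some axis $\pm a$. If $\Omega$ is not of type (P), there is a diffractive vertex on the equator. Its angle is $3\pi/2$, for which $\kappa=1/2$. Let $r$ be the number of meridian mirrors of $G$. This vertex contributes $r$ points to $V$ if $r$ is even, and $2r$ points if $r$ is odd. By (\ref{eq:count}), $r$ is $1$, $2$ or $4$. If $r\le2$, the sides lie on three mutually orthogonal planes, and (\ref{eq:count}) allows diffractive vertices on at most two of the three axes. If $r=4$, these four points already give equality in (\ref{eq:count}). In both cases $\Omega$ is of type (S).

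Suppose that $G$ is the tetrahedral or the octahedral group, so that the sides lie on mirrors of the cube. A diffractive vertex contributes $12$, $8$ or $6$ points to $V$, according as it lies on a two-, three- or four-fold axis of the cube. The values of $\kappa$ are
$$
\begin{array}{c|ccccccc}
\alpha/\pi&2/3&3/4&5/4&4/3&3/2&5/3&7/4\\ \hline
\kappa&1/4&1/3&1/2&1/2&1/2&4/7&3/5
\end{array}
$$
Hence (\ref{eq:count}) allows only the angle $2\pi/3$ on the three-fold axes or the angle $3\pi/4$ on the four-fold axes. Each gives equality, so they cannot both occur. These are the types (C) and (O).

Finally, let $G$ be icosahedral. A diffractive vertex contributes at least $12$ points, so $\kappa\le1/6$, that is, $5(j-1)\le n$. As $n\le5$, this forces $\alpha=2\pi/5$, and $\Omega$ is of type (I).

\vskip 2mm\noindent(iv) By the proof of (iii), $V$ is the full set of points in the table, and (\ref{eq:count}) is an equality. Thus $f\partial^m$ vanishes to order exactly $\kappa m$ on $V$ and has no other zeros. In particular $\gamma_k\ne0$ for $k=(1-\kappa)m$. This $k$ is a multiple of $n$, so $m=r(n+j-1)$ for some integer $r\ge1$.

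The order of $H$ is $n+j-1$. Applying the last statement to $H$, we see that its value of $m$ equals its order. So its polynomial $f_H$ is nonzero and does not depend on $\lambda$.

For a general nontrivial symmetry $D$, let $m$ be the value taken for all but finitely many $\lambda$. For these $\lambda$, the sections given by $f$ and $f_H^r$ have the same zeros. Hence $f=c(\lambda)f_H^r$. The factor $c$ is a polynomial, since the $\gamma_k$ are polynomials in $\lambda$. The symmetry $D-c(\Lambda)H^r$ is then trivial or has a smaller $m$. Induction completes the proof.
\qed

\subsection{Proof of Theorem \ref{thm:cone} and Corollary \ref{cor:walk}}

Only one reflection group needs a separate argument.

\begin{lem}\label{lem:H4}
Let $\ell=4$, let $G$ be of type $H_4$, and suppose that $\Omega$ has a dihedral angle $2\pi/5$. Then every symmetry of $\Omega$ is trivial.
\end{lem}
{\it Proof.}
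Write $S^3=\{|w|^2+|\zeta|^2=1\}$, $\varphi=\arg w$ and $\psi=\arg\zeta$. Choose these coordinates so that $\Omega$ is $\{0<\varphi<2\pi/5\}$ near an interior point of the edge $w=0$. Put
$$
J_1\pm J_2=-i\partial_\varphi,\ -i\partial_\psi,\qquad
A_1=\bar\zeta\partial_w-\bar w\partial_\zeta,\qquad
A_2=\zeta\partial_w-\bar w\partial_{\bar\zeta},\qquad B_i=\bar A_i .
$$
The triples $(J_i,A_i,B_i)$, $i=1,2$, commute with each other and span the complexified Killing fields. Each satisfies (\ref{eq:rel}) with $K=1$ and with $\Lambda/4$ in place of $\Lambda$. Fix $\lambda>0$. Modulo $\Lambda/4-\lambda$, a symmetry $D$ can be written as
\begin{equation}\label{eq:nf2}
D=\sum_{k\in\Z^2}X_1^{k_1}X_2^{k_2}p_k(J_1,J_2).
\end{equation}

For real $M_1,M_2$ with $M=M_1+M_2\notin\Z$, let
$$
e_{M_1,M_2}=w^Me^{i(M_1-M_2)\psi}F(|w|^2),\qquad F(0)=1/\Gamma(M+1),
$$
be the Frobenius solution of $\Lambda e=4\lambda e$. As in (\ref{eq:ladder}), $A_i$ lowers $M_i$ by one with coefficient $1$, and $B_i$ raises it by one with coefficient $M_i(M_i+1)-\lambda$. Hence (\ref{eq:nf2}) is unique. In other words, $\U/(\Lambda/4-\lambda)$ is the tensor product of two copies of the algebra $\U/(\Lambda-\lambda)$ of the two-sphere.

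The group $G^+$ consists of the maps $x\mapsto gxh^{-1}$, where $g$ and $h$ are unit quaternions in the binary icosahedral group \cite[Ch.~4]{CS03}. It therefore acts on the two factors as the product of two icosahedral rotation groups. The rotation $w\mapsto e^{4\pi i/5}w$ lies in $G$. It follows that $J_1$ and $J_2$ correspond to five-fold axes, and that $p_k=0$ unless $5$ divides $k_1+k_2$.

We next derive the condition at the edge. Let $M\in\{5/2,15/2,25/2,\dots\}$. Consider the functions ${\rm Im}(w^M)\,b(|w|^2,\psi)$, with $b$ smooth and supported near the chosen point of the edge. With $\rho=|w|$ we have
$$
\Delta=(1-\rho^2)\partial_\rho^2+(\rho^{-1}-3\rho)\partial_\rho+\rho^{-2}\partial_\varphi^2+(1-\rho^2)^{-1}\partial_\psi^2 ,
$$
so $\Delta$ maps this class into itself. Hence the class is contained in $\mathcal D$. By Lemma \ref{lem:gen}, $D$ maps the part of $e_{M_1,M_2}$ that is odd under $w\mapsto\bar w$ to a function which is locally in $H^1$.

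The term of index $k$ contributes a function of order $\rho^{M-k_1-k_2}$, with frequency $M_1-M_2-k_1+k_2$ in $\psi$. Different indices cannot cancel. So the coefficient of this term vanishes whenever $k_1+k_2>M$. The coefficient is $p_k(M_1,M_2)$ times factors coming from the $B_i$, and these factors have only finitely many zeros on the line $M_1+M_2=M$. Thus $p_k$ vanishes on that line. Consequently $p_k$ is divisible by $(k_1+k_2)_+/5$ distinct factors of the form $J_1+J_2-M$.

The second icosahedral group contains a half-turn that sends $J_2$ to $-J_2$ and exchanges $A_2$ and $B_2$ up to constants. Invariance under it shows that $p_k$ is also divisible by $(k_1-k_2)_+/5$ distinct factors of the form $J_1-J_2-M$. Therefore
\begin{equation}\label{eq:deg}
\deg_{J_1}p_k\ge\frac{(k_1+k_2)_++(k_1-k_2)_+}5\ge\frac{2k_1}5\qquad\mbox{if}\quad p_k\ne0 .
\end{equation}

Now expand $D$ in the basis $X_2^{k_2}J_2^i$ of the second factor. Each coefficient is an element of the first factor that is invariant under the icosahedral group. Let $m=\max(|k_1|+\deg_{J_1}p_k)$, and suppose that $m\ge1$. Choose a coefficient of degree $m$, and form its section $f\partial^m\ne0$ by (\ref{eq:f}). If $k_1>0$ and $\gamma_{k_1}\ne0$, then (\ref{eq:deg}) gives $m\ge7k_1/5$. So the section vanishes to order at least $2m/7$ at $z=0$, and by invariance at all twelve vertices of the icosahedron. This gives at least $24m/7>2m$ zeros, which is impossible.

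Hence $m=0$, and $D$ lies in the second factor. The reflection $w\mapsto\bar w$ exchanges the two factors, so $D$ is constant modulo $\Lambda/4-\lambda$. This holds for every $\lambda>0$, and thus $D$ is a polynomial in $\Lambda$.
\qed

\noindent{\it Proof of Theorem \ref{thm:cone}.}
By assumption $G$ is irreducible. Let $D$ be a nontrivial symmetry.

An infinite irreducible subgroup of $O(\ell)$ generated by reflections is dense \cite{EP77}. If $G$ were infinite, Lemma \ref{lem:gen} would show that $D$ commutes with $O(\ell)$, and $D$ would be a polynomial in $\Lambda$. So $G$ is finite.

By the classification of finite reflection groups of rank at least four \cite{Cox73}, a non-obtuse angle between two mirrors is $\pi/2$, $\pi/3$ or $\pi/4$, except that $\pi/5$ and $2\pi/5$ occur in type $H_4$. Lemma \ref{lem:H4} excludes $2\pi/5$. This proves necessity.

Conversely, in a Weyl chamber the Dirichlet eigenfunctions are the restrictions of the spherical harmonics that are odd under all reflections of $G$. So every element of $\U$ that commutes with $G$ is a symmetry. Take
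$$
D_k=\sum_{g\in G}\{g(x_1\partial_2-x_2\partial_1)g^{-1}\}^{2k},\qquad k\ge1 .
$$
Up to sign, the principal symbol of $D_k$ is $\sum_g\langle g(e_1\wedge e_2),x\wedge\xi\rangle^{2k}$. If all the $D_k$ were trivial, these sums would be constant on the unit simple bivectors. Letting $k\to\infty$, we would find $\max_g|\langle g(e_1\wedge e_2),\beta\rangle|=1$ for every such bivector $\beta$. This is impossible, because $G$ is finite.
\qed

\noindent{\it Proof of Corollary \ref{cor:walk}.}
Part (i) is a special case of Theorem \ref{thm:cone}.

For $N=4$, the domain is a triangle with angles $\pi/2,\omega_1,\omega_2$, where the $\omega_i$ are acute and $\omega_1+\omega_2>\pi/2$. If it has no diffractive vertex, we obtain the first three pairs. Otherwise, by Theorem \ref{thm:poly}, it is integrable if and only if it is of type (I). Then one angle is $2\pi/5$, and the other is $\pi/5$, $\pi/3$ or $2\pi/5$.

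The last value is impossible. The cosine of the hypotenuse would be $\cot^2(2\pi/5)$, whereas the cosine of the angle between two five-fold axes is $\pm1/\sqrt5$. The other two values occur. Indeed, in the standard coordinates the vectors
$$
e_1,\quad e_2,\quad e_3,\quad-\Big(\cos\frac\pi5,\cos\frac\pi3,\cos\frac{2\pi}5\Big)
$$
are unit normals of icosahedral mirrors, and we may take the last one together with $e_3$ and one of $e_1,e_2$.

Finally, put $t=m_3/(m_2+m_3)$. Then (\ref{eq:mass}) reads
$$
\cos^2\omega_1=\frac{t\,m_1}{m_1+m_2},\qquad \cos^2\omega_2=\frac{(1-t)\,m_4}{m_3+m_4}.
$$
For each $t$ in the nonempty interval $(\cos^2\omega_1,\sin^2\omega_2)$, these equations have a positive solution, which is unique up to scaling.
\qed

\section{Proof of Lemma \ref{lem:H}}

An orthogonal map $g$ transforms $a\cdot L$ into $\pm(ga)\cdot L$. Hence $U$ changes at most by a sign under the group of the prism, and so does $T$ under the group of the cube. Each $H$ therefore commutes with the reflection group indicated in the table.

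The principal symbols are $L_1^2L_2^2$, $(L_1L_2L_3)^2$, $\sum L_i^4$ and $\sum(a\cdot L)^6$. None of them is a function of $|L|$. For the last one, the value at a unit vector on a five-fold axis is $26/25$, while the mean over the unit sphere is $6/7$. So $H$ is not a polynomial in $\Lambda$.

It remains to verify (\ref{eq:corner}). The group is transitive on the indicated points, so it is enough to consider one of them. Rotating the coordinate $z$ only multiplies each $p_k$ by a constant.

\vskip 2mm\noindent{\it Types {\rm(C)} and {\rm(I)}.}
Here $\alpha=2\pi/n$ with $n=3$ or $5$, and $H$ has order $n+1<2n$. By rotational invariance, only $k=0,\pm n$ occur in (\ref{eq:nf}). So the only condition is $p_n(n/2,\cdot)=0$.

The formal transpose with respect to area reverses products and changes the sign of every Killing field. It fixes $H$, which is a sum of even powers of Killing fields. Since $n$ is odd, it sends $A^np_n(J,\Lambda)$ to
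$$
p_n(-J,\Lambda)(-A)^n=-A^np_n(n-J,\Lambda).
$$
Thus $p_n(M,\cdot)=-p_n(n-M,\cdot)$, and $p_n$ vanishes at $M=n/2$.

\vskip 2mm\noindent{\it Type {\rm(O)}.}
At the point $e_3$ we have $L_1=(B-A)/2$, $L_2=(B+A)/(2i)$ and $L_3=J$. Hence
$$
T=\frac1{4i}\{B^2(J+1)-A^2(J-1)\}.
$$
Only $k=0,\pm4$ occur in $T^2$ and in $Q$. Their terms with $k=4$ are $-\frac1{16}A^4(J-1)(J-3)$ and $\frac18A^4$, respectively. Therefore
$$
p_4(M)=-\frac1{16}\Big\{(M-1)(M-3)+\frac59\Big\}=-\frac1{16}\Big(M-\frac43\Big)\Big(M-\frac83\Big).
$$
Its roots are the nonintegral multiples of $\pi/\alpha=4/3$ in $(0,4)$, as required.

\vskip 2mm\noindent{\it Type {\rm(S)}.}
At the point $e_1$ we have $L_1=J$, $L_2=(B-A)/2$ and $L_3=(B+A)/(2i)$. Hence
$$
U=\frac12\Big\{B\Big(J+\frac12\Big)-A\Big(J-\frac12\Big)\Big\}.
$$
Only $k=0,\pm2$ occur in $H$, and
$$
p_2(M)=\frac14\Big\{\Big(M-\frac12\Big)\Big(M-\frac32\Big)+\frac5{36}\Big\}=\frac14\Big(M-\frac23\Big)\Big(M-\frac43\Big).
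$$
Its roots are the nonintegral multiples of $\pi/\alpha=2/3$ in $(0,2)$.

\vskip 2mm
In all four cases Lemma \ref{lem:corner} shows that $H$ is a symmetry.
\qed

\footnotesize
\begin{thebibliography}{99}

\bibitem{BM17}
M. Bialy and A. E. Mironov, Angular billiard and algebraic Birkhoff conjecture, {\it Adv. Math.} {\bf 313} (2017), 102--126; Algebraic Birkhoff conjecture for billiards on sphere and hyperbolic plane, {\it J. Geom. Phys.} {\bf 115} (2017), 150--156.

\bibitem{Bir26}
M. Biroli, Capture of a diffusing lamb by three diffusing lions: hidden symmetry and an exact solution, arXiv:2611.35079.

\bibitem{BPRT20}
B. Bogosel, V. Perrollaz, K. Raschel and A. Trotignon, 3D positive lattice walks and spherical triangles, {\it J. Combin. Theory Ser. A} {\bf 172} (2020), 105189.

\bibitem{Bol92}
S. V. Bolotin, Integrable billiards on surfaces of constant curvature, {\it Math. Notes} {\bf 51} (1992), 117--123.

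\bibitem{CS03}
J. H. Conway and D. A. Smith, {\it On Quaternions and Octonions}, A K Peters, 2003.

\bibitem{Cox73}
H. S. M. Coxeter, {\it Regular Polytopes}, Dover, 1973 (3rd ed.).

\bibitem{DS20}
J. Dahne and B. Salvy, Computation of tight enclosures for Laplacian eigenvalues, {\it SIAM J. Sci. Comput.} {\bf 42} (2020), A3210--A3232.

\bibitem{DeB87}
R. D. DeBlassie, Exit times from cones in $\R^n$ of Brownian motion, {\it Probab. Theory Related Fields} {\bf 74} (1987), 1--29.

\bibitem{EP77}
M. L. Eaton and M. D. Perlman, Generating $O(n)$ with reflections, {\it Pacific J. Math.} {\bf 73} (1977), 73--80.

\bibitem{Fis84}
M. E. Fisher, Walks, walls, wetting, and melting, {\it J. Stat. Phys.} {\bf 34} (1984), 667--729.

\bibitem{FG88}
M. E. Fisher and M. P. Gelfand, The reunions of three dissimilar vicious walkers, {\it J. Stat. Phys.} {\bf 53} (1988), 175--189.

\bibitem{Glu21}
A. Glutsyuk, On polynomially integrable Birkhoff billiards on surfaces of constant curvature, {\it J. Eur. Math. Soc.} {\bf 23} (2021), 995--1049.

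\bibitem{H17}
N. L. Harshman, M. Olshanii, A. S. Dehkharghani, A. G. Volosniev, S. G. Jackson and N. T. Zinner, Integrable families of hard-core particles with unequal masses in a one-dimensional harmonic trap, {\it Phys. Rev. X} {\bf 7} (2017), 041001.

\bibitem{Hec61}
K. T. Hecht, The vibration-rotation energies of tetrahedral XY$_4$ molecules. Part I. Theory of spherical top molecules, {\it J. Mol. Spectrosc.} {\bf 5} (1961), 355--389.

\bibitem{KM59}
S. Karlin and J. McGregor, Coincidence probabilities, {\it Pacific J. Math.} {\bf 9} (1959), 1141--1164.

\bibitem{Kol83}
V. N. Kolokol'tsov, Geodesic flows on two-dimensional manifolds with an additional first integral that is polynomial in the velocities, {\it Math. USSR-Izv.} {\bf 21} (1983), 291--306.

\bibitem{RB81}
P. J. Richens and M. V. Berry, Pseudointegrable systems in classical and quantum mechanics, {\it Physica D} {\bf 2} (1981), 495--512.

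\bibitem{Tho86}
G. Thompson, Killing tensors in spaces of constant curvature, {\it J. Math. Phys.} {\bf 27} (1986), 2693--2699.

\end{thebibliography}
\end{document}
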